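# Stochastic conservation laws on moving hypersurfaces: well-posedness from one rearrangement estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved that a scalar conservation law with additive Brownian forcing on a moving closed hypersurface has a unique generalized entropy solution for every bounded initial datum. We give a short, self-contained proof under weaker hypotheses. The transport–collapse scheme, started from a Lipschitz profile, produces test functions for the entropy inequality. The resulting estimate yields both existence and $L^1$ contraction. The proof uses no viscous approximation, BV estimate, compactness argument, doubling of variables or commutator lemma.

## 1. The theorem

### Setting

Let $\Gamma_t\subset\mathbb R^{n+1}$, $0\le t\le T$, be compact $C^3$ hypersurfaces without boundary, and put $M=\Gamma_0$. They move with velocity $v$ under $C^2$ diffeomorphisms $G_t:M\to\Gamma_t$, where $G_0=\mathrm{id}$ and $G\in C^2([0,T];C^2(M))$. Let $B$ be a real Brownian motion on a filtered probability space satisfying the usual conditions. The equation is
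$$
\dot u+u\,\nabla_{\Gamma_t}\!\cdot v+\nabla_{\Gamma_t}\!\cdot\big(f(t,x,u)\big)=\sigma(t,x)\dot B,\qquad u(0)=u_0, \tag{1}
$$
where $\dot u$ is the material derivative. We assume:

**(H)** The coefficient $\sigma$ is $C^3$. The flux $f$ is $C^2$ and tangent to $\Gamma_t$. For every $k\in\mathbb R$, we have $\nabla_{\Gamma_t}\!\cdot f(t,\cdot,k)=0$ and $|f_u(t,x,k)|\le L(1+|k|)$.

We pull all functions and tangent fields back to $M$ by $G_t$. The material derivative becomes $\partial_t$, and the area measure of $\Gamma_t$ becomes $m_t=J(t,\cdot)\,m_0$. Write $c=\nabla_{\Gamma_t}\!\cdot v$, and let $a(k)=a(t,y,k)$ be the pull-back of $f_u$. Then $J,c,a$ are $C^1$, and
$$
\partial_tJ=cJ,\qquad \operatorname{div}_M\big(Ja(t,\cdot,k)\big)=0. \tag{2}
$$
An expression such as $a\cdot\nabla\eta$ is a directional derivative, so it has the same value on $M$ and on $\Gamma_t$.

For $\varrho\in C^2([0,T]\times M)$ set
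$$
\Psi^\varrho(t,y)=\int_0^t\varrho(s,y)\,dB_s=\varrho(t,y)B_t-\int_0^t\partial_s\varrho(s,y)B_s\,ds,\qquad w=\Psi^\sigma .
$$
On every path, $\Psi^\varrho\in C([0,T];C^1(M))$ and $w\in C([0,T];C^2(M))$.

Given an entropy $\phi$ and a function $\eta(t,y)$, define for $u\in L^\infty(M)$ and $\Psi\in C^1(M)$
$$
\begin{aligned}
E_t(u,\Psi)=\int_M\Big\{&\phi(u-\Psi)(\partial_t\eta+c\eta)-\phi'(u-\Psi)\big(cu+a(u)\cdot\nabla\Psi\big)\eta\\
&+\int_0^{u-\Psi}\phi'(k)\big[a(k+\Psi)\cdot\nabla\eta+\eta\,a_u(k+\Psi)\cdot\nabla\Psi\big]dk\Big\}\,dm_t .
\end{aligned} \tag{3}
$$
By (2), $a_u(k+\Psi)\cdot\nabla\Psi$ is the surface divergence of $f_u(t,\cdot,k+\Psi)$. Thus the inner integral is the term $q_{\varrho,\phi}\cdot\nabla\eta+l_{\varrho,\phi}\,\eta$ of [CZ], and the following definition is theirs.

**Definition.** A *generalized entropy solution* of (1) is a predictable process $u$, almost surely in $L^\infty([0,T]\times M)$, with the following property. For every $\varrho\in C^2$, every convex $\phi\in C^2(\mathbb R)$ and every $\eta\in C^1$ with $\eta\ge0$ and $\eta(T)=0$, almost surely
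$$
\begin{aligned}
0\le{}&\int_M\phi(u_0)\eta(0)\,dm_0+\int_0^TE_t\big(u(t),\Psi^\varrho(t)\big)\,dt\\
&+\int_0^T\!\!\int_M\phi'(u-\Psi^\varrho)(\sigma-\varrho)\eta\,dm_t\,dB_t
+\frac12\int_0^T\!\!\int_M\phi''(u-\Psi^\varrho)(\sigma-\varrho)^2\eta\,dm_t\,dt .
\end{aligned} \tag{4}
$$

Put $W=\|w\|_\infty$ and $\kappa=\|c\|_\infty+L\|\nabla_{\Gamma}w\|_\infty$, with suprema over space and time.

**Theorem.** *Assume (H). For every $u_0\in L^\infty(\Gamma_0)$, equation (1) has a unique generalized entropy solution. Its paths lie in $C([0,T];L^1(M))$, and*
$$
\|u(t)\|_\infty\le(1+W+\|u_0\|_\infty)\,e^{\kappa t}. \tag{5}
$$
*Any two generalized entropy solutions satisfy, almost surely,*
$$
\operatorname*{ess\,sup}_{0\le t\le T}\|u_1(t)-u_2(t)\|_{L^1(\Gamma_t)}\le\|u_{1,0}-u_{2,0}\|_{L^1(\Gamma_0)}. \tag{6}
$$

### Previous results

Existence and uniqueness are due to Chen and Zhang [CZ]. They assume in addition that $\sigma\in C^4$ and that $f$ and its derivatives up to order two grow polynomially. They prove (6) with a factor $C\exp\big(C(1+\|u_1\|_\infty+\|u_2\|_\infty)\big)$. Their $L^\infty$ bound follows from (5), whose right side is at most $(1+\|u_0\|_\infty)e^{W+\kappa T}$. Their proof uses a viscous equation, uniform gradient and time estimates, tightness, Skorokhod's representation, doubling of variables in charts, and the Yamada–Watanabe theorem.

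The deterministic problem was solved by Dziuk, Kröner and Müller [DKM] and by Lengeler and Müller [LM], both using vanishing viscosity and doubling of variables. For stochastic equations on fixed spaces, see Kim [K], Debussche and Vovelle [DV], and Galimberti and Karlsen [GK].

### What is new, and what is borrowed

The contribution is the proof. Its one main estimate, Lemma 3, compares any entropy solution directly with a Lipschitz run of the transport–collapse scheme, for a flux that depends on space and is merely continuous in time. The same estimate shows that the scheme is Cauchy on every path. The weaker hypotheses, the time continuity and the constant $1$ in (6) are by-products.

The following ideas are borrowed.

- Subtracting additive noise is classical; see [K].
- The kinetic formulation is due to Lions, Perthame and Tadmor [LPT]. Writing the $L^1$ distance as a bilinear expression goes back to Perthame [P].
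- The transport–collapse scheme is due to Brenier [B1] and to Giga and Miyakawa [GM].
- For space-independent fluxes on the torus, Brenier [B2] rearranged level-set functions and proved uniqueness for their equation by comparison with regular solutions. That argument uses translation invariance and mollification. See [Pe] for Panov's earlier, equivalent formulation.
- Gess, Perthame and Souganidis [GPS] bounded the error of the scheme by the entropy dissipation for space-independent rough fluxes. For space-dependent fluxes they used weak compactness and a prior uniqueness theorem.

We use no theorem about conservation laws or parabolic equations. Besides basic real analysis and ODE theory, we need the one-dimensional Itô formula and two standard facts [Pr, Ch. IV]:

- **(S1)** The integrals $\int_M dm_0$ and $\int dB$ commute for jointly predictable integrands that are almost surely bounded.
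- **(S2)** If predictable processes converge almost surely in $L^2(0,T)$, their Itô integrals converge in probability.

## 2. Transport and rearrangement

Fix a continuous path of $B$. Sections 2 and 3 are deterministic.

### Transport

On $X=M\times\mathbb R$, with points $z=(y,\xi)$, put $\mu_t=m_t\otimes d\xi$. Write $\langle\cdot,\cdot\rangle_t$ for the pairing and $\|\cdot\|_t$ for the $L^1$ norm with respect to $\mu_t$. These norms are uniformly equivalent. The characteristic field of the equation for $u-w$ is
$$
b=\big(a(\xi+w),\,\beta\big),\qquad \beta=-c\,(\xi+w)-a(\xi+w)\cdot\nabla w .
$$
Set $\mathcal L=\partial_t+b\cdot\nabla_X$. Both $b$ and its derivative $Db$ in $z$ are continuous, and
$$
|\beta|\le\kappa\,(1+W+|\xi|). \tag{7}
$$
So $b$ has a global $C^1$ flow $\Phi_{s,t}$, from time $s$ to time $t$. By (2),
$$
\partial_tJ+\operatorname{div}_X(Jb)=cJ+J\,a_u\cdot\nabla w-J\,(c+a_u\cdot\nabla w)=0 .
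$$
Liouville's formula therefore shows that $\Phi_{s,t}$ carries $\mu_s$ to $\mu_t$.

For bounded $g$, put $S_{s,t}g=g\circ\Phi_{t,s}$. If $Z(\tau,z)$ is Lipschitz with compact support, then $\langle S_{s,\tau}g,Z\rangle_\tau=\int g(z)Z(\tau,\Phi_{s,\tau}z)\,d\mu_s$. Differentiating in $\tau$ gives
$$
\big[\langle S_{s,\tau}g,Z\rangle_\tau\big]_{\tau=s}^{t}=\int_s^t\langle S_{s,\tau}g,\mathcal LZ\rangle_\tau\,d\tau . \tag{8}
$$

A *profile of width $r$* is a measurable $g:X\to[0,1]$ with $g=1$ for $\xi<-r$ and $g=0$ for $\xi>r$. A *subgraph* is a profile of the form $\mathbf 1_{\xi<V(y)}$. Note that
$$
\|\mathbf 1_{\xi<V_1}-\mathbf 1_{\xi<V_2}\|_t=\|V_1-V_2\|_{L^1(m_t)}. \tag{9}
$$
For $r_0\ge0$ put
$$
r(t)=(1+W+r_0)e^{\kappa t}-1-W. \tag{10}
$$
By (7) and ODE comparison, the forward flow preserves each of the conditions $\xi\le r(t)$ and $\xi\ge-r(t)$. Hence, for $s\le t$, the map $S_{s,t}$ takes profiles of width $r(s)$ to profiles of width $r(t)$.

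### Rearrangement

The decreasing rearrangement of a profile $g$ in the variable $\xi$ is
$$
g^*(y,\xi)=\int_0^1\mathbf 1_{\xi<\ell_\lambda(y)}\,d\lambda,\qquad
\ell_\lambda(y)=\int_{\mathbb R}\big(\mathbf 1_{g(y,\xi)>\lambda}-\mathbf 1_{\xi<0}\big)\,d\xi .
$$
It is a profile of the same width, and it is nonincreasing in $\xi$. We write $\operatorname{Lip}g=\|\nabla_Xg\|_\infty$. This is the Lipschitz constant of $g$ for the geodesic distance $d$ on each component of $X$.

**Lemma 1.** *Let $g$ be a profile of width $R$.*

*(a) If $g$ is $\{0,1\}$-valued, then $g^*$ is a subgraph. Moreover, $\langle g^*-g,Z\rangle_t\le0$ for every bounded $Z$ that is nondecreasing in $\xi\in[-R,R]$.*

*(b) For every subgraph $\chi$, we have $\|\chi-g^*\|_t\le\|\chi-g\|_t$.*

*(c) If $g$ is Lipschitz, then $\operatorname{Lip}g^*\le\operatorname{Lip}g$.*

*Proof.* (a) Here $\ell_\lambda=\ell$ does not depend on $\lambda$, so $g^*=\mathbf 1_{\xi<\ell}$. For each $y$ we have $\int(g^*-g)\,d\xi=0$ and $(g^*-g)\big(Z-Z(y,\ell(y))\big)\le0$. Integrate the latter inequality.

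(b) For each $y$ and each $k\in\mathbb R$,
$$
\int|\mathbf 1_{\xi<k}-g^*|\,d\xi\le\int_0^1|k-\ell_\lambda|\,d\lambda\le\int_0^1\!\!\int|\mathbf 1_{\xi<k}-\mathbf 1_{g>\lambda}|\,d\xi\,d\lambda=\int|\mathbf 1_{\xi<k}-g|\,d\xi .
$$

(c) Let $z=(y,\xi)$ and $z'=(y',\xi+p)$ lie in one component, and put $\epsilon=d(z,z')\operatorname{Lip}g$. Vertical translations are isometries, so $g(y,k)\le g(y',k+p)+\epsilon$ for all $k$. Hence $\ell_\lambda(y)+p\le\ell_{\lambda-\epsilon}(y')$ for $\epsilon<\lambda<1$. This gives $g^*(z)\le\epsilon+g^*(z')$. ∎

### The scheme

Fix $r_0\ge1$ and $R\ge r(T)$. From now on, constants $C$ depend only on the geometry, the coefficients, $T$, the path and $R$.

Let $\mathcal G$ be the set of Lipschitz profiles of width $r_0$ that are nonincreasing in $\xi$. Then
$$
\inf_{g\in\mathcal G}\|\mathbf 1_{\xi<u_0}-g\|_0=0\qquad\text{whenever }\|u_0\|_\infty\le r_0-1. \tag{11}
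$$
Indeed, take $g=\min\{1,(\tilde u-\xi)_+/\epsilon\}$, where $\epsilon$ is small and $\tilde u$ is a Lipschitz approximation of $u_0$ in $L^1$ with $|\tilde u|\le r_0-1$.

A *grid* is a set $\pi=\{0=t_0<\dots<t_N\}\subset[0,T]$. Put $t_{N+1}=T$ and $|\pi|=\max_k(t_{k+1}-t_k)$. Starting from a profile $g$ of width $r_0$, we transport between grid points and rearrange at grid points:
$$
g_0=g,\qquad g_{k+1}=(S_{t_k,t_{k+1}}g_k)^*,\qquad g^\pi(t)=S_{t_k,t}\,g_k ,
$$
where, in the last formula, $t_k$ is the last point of $\pi$ not exceeding $t$. The profile $g^\pi(t)$ has width $r(t)\le R$.

A *test function* on $[s,t]$ is a compactly supported Lipschitz function on $[s,t]\times X$ that is nondecreasing in $\xi\in[-R,R]$. Let $\chi(t)$, $0\le t\le T$, be a measurable family of $\{0,1\}$-valued profiles of width $R$. We call it *dissipative on* $\mathcal T\subset[0,T]$ if
$$
\big[\langle\chi,Z\rangle_\tau\big]_{\tau=s}^t\le\int_s^t\langle\chi,\mathcal LZ\rangle_\tau\,d\tau \tag{12}
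$$
for all $s<t$ in $\mathcal T$ and all test functions $Z$ on $[s,t]$.

**Lemma 2.** *(a) If $g$ is a subgraph, then $g^\pi$ is dissipative on $[0,T]$ and is a subgraph at each point of $\pi$.*

*(b) If $g\in\mathcal G$, then $\bar g(t)=S_{t_k,t}g_k$ is Lipschitz on $[t_k,t_{k+1}]\times X$. Almost everywhere on this set,*
$$
\mathcal L\bar g=0,\qquad|\partial_t\bar g|\le C\operatorname{Lip}g,\qquad\partial_\xi\bar g\le C|\pi|\operatorname{Lip}g .
$$

*Proof.* (a) Use (8) between grid points and Lemma 1(a) at grid points.

(b) Outside the slab $|\xi|\le R$, the function $\bar g$ is locally constant. By (7), the characteristics that meet the slab stay in a compact set, on which $|Db|\le K$ for some $K$. Regard tangent vectors to $X$ as vectors in $\mathbb R^{n+2}$. The linearized equation $\dot p=Db\,p$ and Gronwall's lemma give, at points of the slab,
$$
|D\Phi_{t,s}\,p-p|\le\big(e^{K|t-s|}-1\big)|p| . \tag{13}
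$$
Thus transport over a time $\tau$ multiplies the Lipschitz constant by at most $e^{K\tau}$. Rearrangement does not increase it, so $\operatorname{Lip}\bar g(t)\le e^{KT}\operatorname{Lip}g$. Since $\bar g$ is constant along characteristics, $\mathcal L\bar g=0$, which also bounds $\partial_t\bar g$.

Finally, let $\mathbf e$ be the vertical unit vector. We have $\nabla_Xg_k\cdot\mathbf e\le0$, so (13) gives
$$
\partial_\xi\bar g=(\nabla_Xg_k\circ\Phi_{t,t_k})\cdot D\Phi_{t,t_k}\mathbf e\le\big(e^{K|\pi|}-1\big)\operatorname{Lip}g_k\le C|\pi|\operatorname{Lip}g. \qquad∎
$$

## 3. The comparison estimate

By Lemma 2(b), the function $1-2\bar g$ fails to be nondecreasing in $\xi$ only by $O(|\pi|)$. Adding a small multiple of $\xi$ repairs this, and we can then use it in (12).

**Lemma 3.** *Let $\chi$ be dissipative on $\mathcal T$, and let $\pi\subset\mathcal T$ be a grid at whose points $\chi$ is a subgraph. Then, for all $g\in\mathcal G$ and $t\in\mathcal T$,*
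$$
\|\chi(t)-g^\pi(t)\|_t\le\|\chi(0)-g\|_0+C|\pi|\operatorname{Lip}g .
$$

*Proof.* Fix a smooth compactly supported $\theta(\xi)$ equal to $1$ on $[-R,R]$, and put
$$
A(t)=\int_0^t\langle\chi,\mathcal L(\xi\theta)\rangle_\tau\,d\tau-\langle\chi(t),\xi\theta\rangle_t .
$$
Since $0\le\chi\le1$, we have $|A|\le C$.

Let $s=t_k$, let $t\in\mathcal T\cap(t_k,t_{k+1}]$, and let $\bar g$ be as in Lemma 2(b). For $\delta=C|\pi|\operatorname{Lip}g$ with $C$ large enough,
$$
Z=\theta(\xi)\,(1-2\bar g+\delta\xi)
$$
is a test function on $[s,t]$. Add (12) for $\chi$ and $Z$ to (8) for $\bar g$ and $\theta$. Since $\mathcal L\bar g=0$ and $\chi(1-2\bar g)+\bar g=|\chi-\bar g|$, we obtain
$$
\big[\langle|\chi-\bar g|,\theta\rangle_\tau\big]_{\tau=s}^t\le\int_s^t\langle|\chi-\bar g|,\mathcal L\theta\rangle_\tau\,d\tau+\delta\big(A(t)-A(s)\big).
$$
Wherever $\chi\ne\bar g$, we have $\theta=1$ and $\mathcal L\theta=0$. Therefore
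$$
\|\chi(t)-\bar g(t)\|_t\le\|\chi(s)-g^\pi(s)\|_s+\delta\big(A(t)-A(s)\big).
$$
We may replace $\bar g(t)$ by $g^\pi(t)$ on the left: the two are equal if $t\notin\pi$, and Lemma 1(b) applies if $t\in\pi$. Now sum over the steps. The increments of $A$ telescope, so the total error is at most $C\delta$. ∎

## 4. Uniqueness and contraction

We first identify the terms of (12) with those of the entropy inequality.

**Lemma 4.** *Let $\phi\in C^1(\mathbb R)$ vanish near $-\infty$, with $\phi'$ Lipschitz and compactly supported. Let $\eta\in C^1([0,T]\times M)$, $Y\in C^1(M)$ and $V\in L^\infty(M)$. Put $Z=\eta(t,y)\,\phi'(\xi+Y(y))$. Then*
$$
\langle\mathbf 1_{\xi<V},Z\rangle_t=\int_M\phi(V+Y)\eta\,dm_t,\qquad
\langle\mathbf 1_{\xi<V},\mathcal LZ\rangle_t=E_t\big(V+w(t),\,w(t)-Y\big).
$$

*Proof.* The first identity is immediate. For the second, put $u=V+w$, $\Psi=w-Y$ and $k=\xi+Y$. Then $\xi+w=k+\Psi$, and $\xi<V$ means $k<u-\Psi$. With $a$ evaluated at $k+\Psi$,
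$$
\mathcal LZ=\phi'(k)\,(\partial_t\eta+a\cdot\nabla\eta)-\eta\,\phi''(k)\big(c\,(k+\Psi)+a\cdot\nabla\Psi\big).
$$
Integrate over $k<u-\Psi$, by parts in the $\phi''$ term. The result is the integrand of (3), except that the inner integral starts at $-\infty$ instead of $0$. By (2), the difference is
$$
\int_{-\infty}^0\phi'(k)\,J^{-1}\operatorname{div}_M\big(J\eta\,a(k+\Psi)\big)\,dk .
$$
Its integral against $m_t$ vanishes because $M$ is closed. ∎

**Lemma 5.** *Let $u$ be a generalized entropy solution. Put $V=u-w$, with $V(0)=u_0$. Almost surely there is a set $\mathcal T\ni0$ of full measure in $[0,T]$ on which $\mathbf 1_{\xi<V}$ is dissipative, for every $R\ge\max(\|V\|_\infty,\|u_0\|_\infty)$.*

*Proof.* Take $\varrho=\sigma$ in (4), so that the last two terms vanish. What remains is continuous in $(\phi,\eta)\in C^1_{\rm loc}(\mathbb R)\times C^1$. By separability, outside a single null set the inequality holds for all convex $\phi\in C^1$ and all admissible $\eta$. Fix an outcome outside this null set.

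Let $\mathcal T$ consist of $0$ and the Lebesgue points in $(0,T)$ of $t\mapsto V(t)\in L^1(M)$. Take $s<t$ in $\mathcal T$ and any $\eta\ge0$ in $C^1$. Multiply $\eta$ by mollifications in time of $\mathbf 1_{[s,t]}$, or of $\mathbf 1_{(-\infty,t]}$ if $s=0$. In the limit,
$$
\Big[\int_M\phi(V)\eta\,dm_\tau\Big]_{\tau=s}^t\le\int_s^tE_\tau(u,w)\,d\tau .
$$
This involves $\phi$ only on $[-R,R]$, so convexity is needed only there. By Lemma 4 with $Y=0$, inequality (12) holds for $Z=\eta(\tau,y)\psi(\xi)$ whenever $\psi$ is Lipschitz, compactly supported and nondecreasing on $[-R,R]$.

Now let $Z$ be any test function, and put $P=[s,t]\times M\subset\mathbb R^{n+2}$. Restrict to $P$ a smooth partition of unity $(\eta_i)$ of $\mathbb R^{n+2}$ formed by lattice translates of one nonnegative bump, scaled to have support of diameter $\epsilon$. Then $\sum_i|\nabla\eta_i|\le C/\epsilon$. For each of the finitely many supports that meet $P$, choose $p_i\in P\cap\operatorname{supp}\eta_i$, and set
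$$
Z_\epsilon(p,\xi)=\sum_i\eta_i(p)\,Z(p_i,\xi).
$$
By linearity, (12) holds for $Z_\epsilon$. Also $Z_\epsilon\to Z$ uniformly, with supports in a fixed compact set. The gradients stay bounded, because
$$
\nabla_pZ_\epsilon=\sum_i\nabla\eta_i(p)\,\big(Z(p_i,\xi)-Z(p,\xi)\big).
$$
Hence they converge weak-$*$ in $L^\infty$ to the gradient of $Z$, and (12) passes to the limit. ∎

**Proof of (6) and of uniqueness.** Let $\chi_i$ and $\mathcal T_i$ be the subgraphs and sets of times that Lemma 5 gives for $u_i$, $i=1,2$. Take $r_0=1+\max_i\|u_{i,0}\|_\infty$ and $R$ large enough for both solutions. The set $\mathcal T_1\cap\mathcal T_2$ has full measure, so it contains grids $\pi$ with $|\pi|$ arbitrarily small. For $t$ in this set and $g\in\mathcal G$, Lemma 3 and the triangle inequality give
$$
\|\chi_1(t)-\chi_2(t)\|_t\le\|\chi_1(0)-g\|_0+\|\chi_2(0)-g\|_0+C|\pi|\operatorname{Lip}g .
$$
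Let $|\pi|\to0$, and then let $g\to\chi_2(0)$ using (11). By (9), this is (6). ∎

## 5. Existence

### Construction

Take $r_0=1+\|u_0\|_\infty$, $R=r(T)$ and $\chi_0=\mathbf 1_{\xi<u_0}$. By (11),
$$
\varepsilon(h):=\inf_{g\in\mathcal G}\big(\|\chi_0-g\|_0+h\operatorname{Lip}g\big)\longrightarrow0\qquad(h\to0).
$$
Let $\pi_j$ be the grid of multiples of $h_j=2^{-j}T$, and call the points of these grids *dyadic*. Put $\chi^j=\chi_0^{\pi_j}$.

Let $i\ge j$. By Lemma 2(a), both $\chi^i$ and $\chi^j$ are dissipative and are subgraphs at the points of $\pi_j$. Comparing each with $g^{\pi_j}$ by Lemma 3 gives
$$
\sup_{0\le t\le T}\|\chi^i(t)-\chi^j(t)\|_t\le C\varepsilon(h_j).
$$
So on every path the whole sequence converges in the $L^1$ distance, uniformly in $t$. The limit $\chi$ is $\{0,1\}$-valued and dissipative on $[0,T]$. By (9), it is a subgraph at dyadic times.

The limit is also continuous in time. Let $s$ be dyadic and $s<t\le s+h_j$. The grid $\pi=(\pi_j\setminus(s,t])\cup\{s\}$ has $|\pi|\le2h_j$ and has no point in $(s,t]$. Lemma 2(b) therefore gives $\|g^\pi(t)-g^\pi(s)\|_0\le Ch_j\operatorname{Lip}g$. Applying Lemma 3 to $\chi$ at the times $s$ and $t$, we get
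$$
\|\chi(t)-\chi(s)\|_0\le C\varepsilon(h_j).
$$
Any two times less than $h_j$ apart lie in an interval $[s,s+h_j]$ with $s$ dyadic, so $\chi$ is uniformly continuous.

It follows that $\chi(t)=\mathbf 1_{\xi<V(t)}$ for every $t$, where $V\in C([0,T];L^1(M))$ and $V(0)=u_0$. Define
$$
u=V+w .
$$
Since $\chi_0$ has width $\|u_0\|_\infty$, the width bound (10), with $\|u_0\|_\infty$ in place of $r_0$, gives (5).

The flows that define $\chi^j(t)$ depend only on $B|_{[0,t]}$, and they depend on it continuously. Rearrangement preserves joint measurability. Thus $\chi^j(t)$ is $\mathcal F_t\otimes\mathcal B(X)$-measurable. Because the whole sequence converges on every path, $u$ is an adapted continuous $L^1(M)$-valued process, hence predictable. The upper limit of its averages over a sequence of shrinking balls is a jointly predictable representative.

### The stochastic entropy inequality

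Fix $\varrho,\phi,\eta$ as in the Definition. Put $Y=w-\Psi^\varrho$, so that $dY=(\sigma-\varrho)\,dB$ and $u-\Psi^\varrho=V+Y$. For $p=0,1,2$, define
$$
H_p(s,\tau)=\int_M\phi^{(p)}\big(V(s)+Y(\tau)\big)\,\big(\sigma(\tau)-\varrho(\tau)\big)^p\,\eta(s)\,dm_s .
$$
Let $s<t$ be consecutive points of $\pi_j$. We advance first $Y$ and then $V$.

Since $V(s)$ is $\mathcal F_s$-measurable, Itô's formula at each fixed $y$, followed by (S1), gives
$$
H_0(s,t)-H_0(s,s)=\int_s^tH_1(s,\tau)\,dB_\tau+\frac12\int_s^tH_2(s,\tau)\,d\tau . \tag{14}
$$

Next fix a path. Let $\tilde\phi\in C_c^2(\mathbb R)$ agree with $\phi$ on $|k|\le R+\|Y\|_\infty$. Then $Z=\eta(\tau,y)\,\tilde\phi'(\xi+Y(t,y))$ is a test function on $[s,t]$. Its dependence on $Y(t)$ is harmless, since (12) holds path by path. Inequality (12) and Lemma 4 give
$$
H_0(t,t)-H_0(s,t)\le\int_s^tE_\tau\big(u(\tau),\,w(\tau)-Y(t)\big)\,d\tau . \tag{15}
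$$

Add (14) and (15) and sum over the grid. Write $\tau_-<\tau\le\tau_+$ for the grid points adjacent to $\tau$. Since $\eta(T)=0$, we obtain
$$
\begin{aligned}
0\le{}&\int_M\phi(u_0)\eta(0)\,dm_0+\int_0^TE_\tau\big(u(\tau),w(\tau)-Y(\tau_+)\big)\,d\tau\\
&+\int_0^TH_1(\tau_-,\tau)\,dB_\tau+\frac12\int_0^TH_2(\tau_-,\tau)\,d\tau .
\end{aligned}
$$

On every path, $V$ is bounded and continuous in $L^1(M)$, and $Y$ is continuous in $C^1(M)$. Hence $H_1$, $H_2$ and $(\tau,t)\mapsto E_\tau(u(\tau),w(\tau)-Y(t))$ are continuous on $[0,T]^2$. As $j\to\infty$, the three time integrands therefore converge uniformly to their values at $\tau_-=\tau_+=\tau$. By (S2), the right side converges in probability to the right side of (4).

Thus (4) holds almost surely, and $u$ is a generalized entropy solution. This completes the proof of the Theorem. ∎
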